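\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A prime number theorem for monotone Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgain's theorem that a monotone Boolean function
of the binary digits captures the expected number of primes, and turn his
lower bound into an asymptotic formula. The only facts used about primes are
Vinogradov's estimate and the classical prime number theorem in progressions.
\end{abstract}
\maketitle

\section{Introduction}

Let $N=2^n$, $n\ge2$. We regard an integer $x=\sum_{0\le j<n}x_j2^j$ in $[0,N)$
as the point $(x_0,\dots,x_{n-1})$ of $\{0,1\}^n$, and write $\E$ for the
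average over this cube. A function is \emph{monotone} if it is nondecreasing
in each digit.

\begin{theorem}\label{thm}
Let $\Lambda$ be the von Mangoldt function. For every monotone
$f:\{0,1\}^n\to[0,1]$,
\begin{equation}\label{main}
\sum_{0<x<N}\Lambda(x)f(x)
=N\Big(2\,\E[x_0f]+O\big(n^{-1/6}(\log n)^{7/2}\big)\Big),
\end{equation}
with an absolute implied constant.
\end{theorem}

Answering a question of Kalai, Bourgain \cite{B1} proved that the left side
of \eqref{main} exceeds $(1-o(1))N\,\E[f]$ when $f$ is a monotone Boolean
function on $[x_0=1]$ with mean bounded away from zero. Such an $f$ remains
monotone when extended by $0$ to the even integers. Then $2\,\E[x_0f]$ is its
mean over the odd integers, and twice its mean over the whole cube. So
Theorem~\ref{thm} contains Bourgain's theorem in either normalization, as well
as its quantitative form \cite[(3.19)]{B1}, which has error
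$n^{-1/28}\log n$. For the majority function, the asymptotic formula was
obtained in \cite{B4}.

The proof in \cite{B1} deletes one digit from each prime. It controls the
resulting distribution by a sieve, and the high Fourier--Walsh levels of $f$
by the Bshouty--Tamon inequality \cite{BT}. Its hard part is a bound on all
levels of $\Lambda$ up to $n^{4/7-\varepsilon}$. This requires an adaptation
of the major arc analysis of \cite{B2}, including character sums, zero-density
estimates and the Gallagher--Iwaniec zero-free region.

We avoid these tools by deleting many digits, independently, with
probabilities $\delta_j$ that depend on the position $j$. Put
$\langle g,h\rangle=\E[g\bar h]$ and $\|g\|_2^2=\langle g,g\rangle$. For
$S\subset\{0,\dots,n-1\}$ put
\[
w_S(x)=\prod_{j\in S}(1-2x_j),\qquad \hat g(S)=\langle g,w_S\rangle,\qquad
\delta(S)=\sum_{j\in S}\delta_j .
\]
Deletion gives the following inequality, which is our only use of monotonicity.

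\begin{proposition}\label{prop1}
Let $\delta_j\ge0$ and $\sigma=(\sum_j\delta_j^2)^{1/2}\le1$. If
$F:\{0,1\}^n\to[-2,\infty)$ is arbitrary and $f:\{0,1\}^n\to[0,1]$ is
monotone, then
\[
|\langle F,f\rangle|\le3\sigma+2\sqrt W,\qquad\text{where}\quad
W=\sum_S e^{-\delta(S)}\hat F(S)^2 .
\]
\end{proposition}

We apply this to $F=\Lambda-2x_0$. Only the sets $S$ with
$\delta(S)=O(\log n)$ matter. We take $\delta_j$ inversely proportional to the
square root of the distance from $j$ to the nearer end of the expansion. This
costs only a logarithm in $\sigma^2$, and it forces those sets to be sparse at
both ends, at every scale. On the other hand, a frequency at which $F$ has a
large exponential sum is determined by the two ends of its own binary
expansion. Together these facts make Vinogradov's estimate sufficient, except
very near fractions with small denominator, which are easy to treat.

Apart from this choice of weights, the devices used are known. Deleting a
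digit is the idea of \cite{B1}. One-sided noise appears in
\cite[\S2]{BKS} and \cite[\S6]{KLLM}, and the computation of $W$ is a standard
random restriction argument (cf.\ \cite{LMN}). Lemma~\ref{lem1} follows
Green's treatment of the M\"obius function \cite[\S4]{Gr}, which builds on
Harman and K\'atai \cite{HK}. Lemmas~\ref{lem2} and~\ref{lem3} are variants of
the $L^1$, hybrid and pointwise bounds for products of cosines in
\cite[Lemmas 1--4]{B3} and \cite[\S5]{M}. The arrangement of \S2 is closest to
that of Maynard's paper \cite{M}.

In \S2 we prove the required estimate for the spectrum of $F$. In \S3 we prove
Proposition~\ref{prop1} and deduce the theorem. The only results quoted
without proof are the textbook estimates \eqref{vin} and \eqref{pnt}.

\section{On the Fourier--Walsh weight of the von Mangoldt function}

In this section $n$ is large, all implied constants are absolute, and
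$F=\Lambda-2x_0$ with $\Lambda(0)=0$. Thus $-2\le F\le n$. We write
$e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. Set
\begin{equation}\label{weights}
\delta_j=\frac{n^{-1/6}(\log n)^3}{\sqrt{\min(j+1,\,n-j)}}\quad(0\le j<n),
\qquad \mathcal S=\{S:\delta(S)\le3\log n\}.
\end{equation}

\begin{proposition}\label{prop2}
We have $\sum_{S\in\mathcal S}\hat F(S)^2\ll2^{-n^{1/3}}$.
\end{proposition}

Let $P$ be the orthogonal projection onto the span of
$\{w_S:S\in\mathcal S\}$, so that the sum to be bounded is $\|PF\|_2^2$. Let
$\theta$ run over $\{0,\frac1N,\dots,\frac{N-1}N\}$, and put
$e_\theta(x)=e(\theta x)$ and $\tilde F(\theta)=\langle F,e_\theta\rangle$.
Since $F=\sum_\theta\tilde F(\theta)e_\theta$,
\begin{equation}\label{triangle}
\|PF\|_2\le\sum_\theta|\tilde F(\theta)|\,\|Pe_\theta\|_2 .
\end{equation}
We sort the frequencies by means of the sets
\[
E_m=\{\theta:|\tilde F(\theta)|>2^{-m}\},\qquad
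m\in\mathbb Z,\quad m\ge m_0=\lceil n^{1/3}\rceil .
\]

The first classical input is Vinogradov's estimate \cite[Ch.~25]{D}. If
$(a,q)=1$ and $|\theta-a/q|\le q^{-2}$, then
\begin{equation}\label{vin}
|\langle\Lambda,e_\theta\rangle|\ll
\big(q^{-1/2}+N^{-1/5}+(q/N)^{1/2}\big)(\log N)^4 .
\end{equation}
The second is the prime number theorem in progressions
\cite[Corollary 11.17]{MV}. There is an absolute $c>0$ such that, uniformly for
$r\ge2$ a power of two, $b$ odd and $X\ge2$,
\begin{equation}\label{pnt}
\sum_{x\le X,\ x\equiv b\ (\mathrm{mod}\ r)}\Lambda(x)
=\frac{2X}r+O\big(Xe^{-c\sqrt{\log X}}\big).
\end{equation}
No exceptional term is needed here. A real character modulo a power of two has
conductor dividing $8$, so the real zeros of its $L$-function stay a fixed
distance from $1$.

\begin{lemma}\label{lem1}
Let $m_0\le m\le n/14$ and $Q=8^m$. Every $\theta\in E_m$ can be written as
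\[
\theta=\frac aq+\beta,\qquad(a,q)=1,\quad1\le q\le Q,\quad|\beta|\le\frac QN .
\]
If $m=m_0$, then $q$ has an odd prime factor.
\end{lemma}

\begin{proof}
The first claim is clear for $\theta=0,\frac12$. For other $\theta$ we have
$\tilde F(\theta)=\langle\Lambda,e_\theta\rangle$, because $2x_0=1-e(x/2)$.
Dirichlet's approximation theorem gives a reduced fraction $a/q$ with
$q\le N/Q$ and $|\theta-a/q|\le Q/(qN)\le q^{-2}$. If $q>Q$, then \eqref{vin}
gives $|\tilde F(\theta)|\ll n^42^{-3m/2}=o(2^{-m})$, contrary to
$\theta\in E_m$.

Now let $m=m_0$ and suppose that $q$ is a power of two, possibly $1$. For
$X<N$, the sum of $F(x)$ over $0\le x\le X$ in any residue class modulo $2q$
is $O(Ne^{-c'\sqrt n})$, with $c'>0$ absolute. For odd classes this follows
from \eqref{pnt}, and for even classes the sum is $O(n)$. Hence
\[
\sum_{0\le x\le X}F(x)e(-ax/q)\ll QNe^{-c'\sqrt n}.
\]
Inserting $e(-\beta x)$ by partial summation costs a factor
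$O(1+N|\beta|)=O(Q)$. So
$|\tilde F(\theta)|\ll Q^2e^{-c'\sqrt n}=o(2^{-m_0})$, again a contradiction.
\end{proof}

We turn to the factor $\|Pe_\theta\|_2$ in \eqref{triangle}. Let $J_M$ be the
set of positions $0\le j<n$ with $\min(j+1,n-j)\le M$. It consists of the
first $M$ and the last $M$ positions, and of all positions if $2M\ge n$. By
\eqref{weights}, every $S\in\mathcal S$ satisfies
\[
|S\cap J_M|\le d_M:=3n^{1/6}M^{1/2}(\log n)^{-2}.
\]
The factorization $e_\theta(x)=\prod_je(2^j\theta x_j)$ gives
\[
|\hat e_\theta(S)|^2=\prod_{j\in S}\sin^2(\pi2^j\theta)
\prod_{j\notin S}\cos^2(\pi2^j\theta).
\]
Fix $T\subset J_M$ and sum over all $S$ with $S\cap J_M=T$. As
$\sin^2+\cos^2=1$, the result is at most
$\prod_{j\in J_M\setminus T}\cos^2(\pi2^j\theta)$. Therefore
\begin{equation}\label{cos}
\|Pe_\theta\|_2\le\sum_{T\subset J_M,\ |T|\le d_M}\
\prod_{j\in J_M\setminus T}|\cos(\pi2^j\theta)| .
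\end{equation}
This sum has at most $(n+1)^{d_M}$ terms.

\begin{lemma}\label{lem2}
For every $m\ge m_0$ we have $\sum_{\theta\in E_m}\|Pe_\theta\|_2\le2^{m/2}$.
\end{lemma}

\begin{proof}
Put $J=J_{7m}$ and $d=d_{7m}$, and write
$\theta=\sum_{0\le j<n}t_j2^{-j-1}$ with $t_j\in\{0,1\}$.

We claim that an element of $E_m$ is determined by its digits
$(t_j)_{j\in J}$. This is trivial if $14m\ge n$. Otherwise, let
$\theta=a/q+\beta$ and $\theta'=a'/q'+\beta'$ be elements of $E_m$, written as
in Lemma~\ref{lem1}, with the same digits on $J$. Since their first $7m$
digits agree,
\[
\Big|\frac aq-\frac{a'}{q'}\Big|<2^{-7m}+2^{3m+1-n}\le2^{-6m}\le\frac1{qq'} .
\]
So the two fractions are equal, and $|N\theta-N\theta'|\le2^{3m+1}$. Since the
last $7m$ digits agree, $N\theta\equiv N\theta'\pmod{2^{7m}}$. Hence
$\theta=\theta'$.

Next consider an interval of positions $I=\{i,\dots,i+\ell-1\}$. Let $u$ be
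the integer with binary expansion $t_i\cdots t_{i+\ell-1}$, and let
$s=\min(u,2^\ell-1-u)$. The fractional part of $2^i\theta$ lies in
$[u2^{-\ell},(u+1)2^{-\ell})$, so $2^\ell\|2^i\theta\|\ge s$. Thus
\[
\prod_{j\in I}|\cos(\pi2^j\theta)|
=2^{-\ell}\Big|\sum_{0\le y<2^\ell}e(2^i\theta y)\Big|
\le\min\Big(1,\frac1{2s}\Big)\le\frac1{1+s}.
\]
The right side depends only on the digits in $I$. Its sum over all $2^\ell$
choices of these digits is $2\sum_{k\le2^{\ell-1}}1/k\le2\ell\le2n$.

For $T\subset J$, the set $J\setminus T$ is a disjoint union of at most
$|T|+2$ intervals. Apply the last bound on each of them and sum over all
strings $(t_j)_{j\in J}$. By the claim, this gives
\[
\sum_{\theta\in E_m}\ \prod_{j\in J\setminus T}|\cos(\pi2^j\theta)|
\le2^{|T|}(2n)^{|T|+2}.
\]
By \eqref{cos}, the sum in the lemma is at most
$(n+1)^d2^d(2n)^{d+2}=2^{O(d\log n)}$. Finally, $m\ge n^{1/3}$ implies
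$d\log n\ll m/\log n$.
\end{proof}

\begin{lemma}\label{lem3}
For every $\theta\in E_{m_0}$ we have $\|Pe_\theta\|_2\le2^{-\sqrt n}$.
\end{lemma}

\begin{proof}
Write $\theta=a/q+\beta$ as in Lemma~\ref{lem1}, with $Q=2^{3m_0}$. Since $q$
has an odd prime factor, $2^ja/q$ is never an integer. So for $0\le j\le n/2$,
\[
\|2^j\theta\|\ge\frac1Q-\frac Q{\sqrt N}\ge\frac1{2Q}.
\]
Now $\|2t\|=2\|t\|$ whenever $\|t\|<\frac14$. Therefore any $3m_0$ consecutive
positions in $[0,n/2]$ include a $j$ with $\|2^j\theta\|\ge\frac14$. It follows
that $|\cos(\pi2^j\theta)|\le2^{-1/2}$ for at least $n^{2/3}/7$ positions $j$.
Apply \eqref{cos} with $M=n$, for which $d_n=3n^{2/3}(\log n)^{-2}$. We get
\[
\|Pe_\theta\|_2\le(n+1)^{d_n}\,2^{-(n^{2/3}/7-d_n)/2}\le2^{-\sqrt n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
By Parseval's identity,
$\sum_{\theta\in E_{m_0}}|\tilde F(\theta)|\le2^{m_0}\|F\|_2^2\le2^{m_0}n^2$.
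Every other $\theta$ with $\tilde F(\theta)\ne0$ lies in
$E_m\setminus E_{m-1}$ for some $m>m_0$, and there
$|\tilde F(\theta)|\le2^{1-m}$. So \eqref{triangle} and Lemmas~\ref{lem2}
and~\ref{lem3} give
\[
\|PF\|_2\le2^{m_0-\sqrt n}n^2+\sum_{m>m_0}2^{1-m}\,2^{m/2}\ll2^{-m_0/2}.
\qedhere
\]
\end{proof}

\section{The functions $f_B$ and deduction of the theorem}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $B$ be a random set of positions containing each $j$ independently with
probability $\delta_j$, and write $\E_B$ for the expectation over $B$. Let
$x\setminus B$ be $x$ with its digits in $B$ replaced by $0$, and define
\[
f_B(x)=f(x\setminus B).
\]
Monotonicity gives $0\le f_B\le f$. Since $F\ge-2$,
\begin{equation}\label{split}
\langle F,f\rangle\ge\langle F,f_B\rangle-2\,\E[f-f_B].
\end{equation}

The function $f_B$ does not depend on the digits in $B$, so $\hat f_B(S)=0$
unless $S\cap B=\emptyset$. This event has probability
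$\prod_{j\in S}(1-\delta_j)\le e^{-\delta(S)}$. By Cauchy--Schwarz and
$\|f_B\|_2\le1$,
\[
\E_B|\langle F,f_B\rangle|
\le\Big(\E_B\sum_{S\cap B=\emptyset}\hat F(S)^2\Big)^{1/2}\le\sqrt W .
\]

When $x$ is uniform and $B$ is random, the digits of $x\setminus B$ are
independent, and its law has density $D(x)=\prod_j(1+\delta_j(1-2x_j))$ with
respect to the uniform measure. Hence
\[
\E_B\,\E[f-f_B]=\langle f,1-D\rangle\le\|D-1\|_2
=\Big(\prod_j(1+\delta_j^2)-1\Big)^{1/2}\le\sqrt2\,\sigma .
\]
Averaging \eqref{split} over $B$, we obtain
\begin{equation}\label{lower}
\langle F,f\rangle\ge-\sqrt W-3\sigma .
\end{equation}

For the upper bound, let $\bar x$ be $x$ with every digit reversed from $0$ to
$1$ or from $1$ to $0$. Apply \eqref{lower} to $F(\bar x)$, which has the same
$W$, and to the monotone function $1-f(\bar x)$. This gives
$\hat F(\emptyset)-\langle F,f\rangle\ge-\sqrt W-3\sigma$. Since
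$|\hat F(\emptyset)|\le\sqrt W$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We may assume that $n$ is large. Take $F=\Lambda-2x_0$ and the weights
\eqref{weights}. Then $\sigma^2\ll n^{-1/3}(\log n)^7$, so $\sigma\le1$. For
$S\notin\mathcal S$ we have $e^{-\delta(S)}\le n^{-3}$. Hence, by
Proposition~\ref{prop2},
\[
W\le\sum_{S\in\mathcal S}\hat F(S)^2+n^{-3}\|F\|_2^2\ll\frac1n .
\]
Proposition~\ref{prop1} now gives
\[
\big|\langle\Lambda,f\rangle-2\,\E[x_0f]\big|\ll n^{-1/6}(\log n)^{7/2},
\]
which is \eqref{main}.
\end{proof}

\begin{thebibliography}{K-L-L-M}

\bibitem[B-K-S]{BKS} I.~Benjamini, G.~Kalai, O.~Schramm, \emph{Noise
sensitivity of Boolean functions and applications to percolation}, Publ. Math.
IH\'ES 90 (1999), 5--43.

\bibitem[B1]{B1} J.~Bourgain, \emph{Monotone Boolean functions capture their
primes}, arXiv:1211.6760.

\bibitem[B2]{B2} J.~Bourgain, \emph{Prescribing the binary digits of primes},
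Israel J. Math. 194 (2013), 935--955.

\bibitem[B3]{B3} J.~Bourgain, \emph{Prescribing the binary digits of the
primes, II}, arXiv:1307.0398.

\bibitem[B4]{B4} J.~Bourgain, \emph{A prime number theorem for the majority
function}, arXiv:1211.3430.

\bibitem[B-T]{BT} N.~Bshouty, C.~Tamon, \emph{On the Fourier spectrum of
monotone functions}, J. ACM 43 (1996), 747--770.

\bibitem[D]{D} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem[Gr]{Gr} B.~Green, \emph{On (not) computing the M\"obius function
using bounded depth circuits}, arXiv:1103.4991.

\bibitem[H-K]{HK} G.~Harman, I.~K\'atai, \emph{Primes with preassigned digits.
II}, Acta Arith. 133 (2008), 171--184.

\bibitem[K-L-L-M]{KLLM} P.~Keevash, N.~Lifshitz, E.~Long, D.~Minzer,
\emph{Hypercontractivity for global functions and sharp thresholds},
arXiv:1906.05568.

\bibitem[L-M-N]{LMN} N.~Linial, Y.~Mansour, N.~Nisan, \emph{Constant depth
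circuits, Fourier transform, and learnability}, J. ACM 40 (1993), 607--620.

\bibitem[M]{M} J.~Maynard, \emph{Primes and polynomials with restricted
digits}, arXiv:1510.07711.

\bibitem[M-V]{MV} H.~L.~Montgomery, R.~C.~Vaughan, \emph{Multiplicative Number
Theory I: Classical Theory}, Cambridge University Press, 2007.

\end{thebibliography}
\end{document}
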